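\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\numberwithin{equation}{section}

\begin{document}
\title{{\Large Random Brickwork Circuits Have No Shortcuts}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
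A brickwork circuit is a quantum circuit on a line of $n$ qubits whose layers of two-qubit gates
act alternately on the odd and the even neighboring pairs.
Counting parameters shows that the unitaries produced by its first $R$ gates form a set of dimension at most $3n+9R$.
Brown and Susskind conjectured that the complexity of a random circuit grows linearly for an exponentially long time,
on the grounds that such a circuit should have no shortcut.
For exact complexity, Haferkamp, Faist, Kothakonda, Eisert and Yunger Halpern proved a lower bound of order $R/n^2$.
We prove that the dimension is exactly $3n+9R$ whenever this number is at most $4^n-O(n^4)$.
Throughout this range a random brickwork circuit is therefore, with probability one, a smallest circuit for its unitary:
not one gate can be saved, even by using gates between arbitrary pairs of qubits.
The full dimension $4^n-1$ is reached with $4^n/9+O(n^3)$ gates.
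The same results hold, with $4$ in place of $9$, for the brickwork of controlled-$Z$ and one-qubit gates.
\end{abstract}

\section{Introduction}

A {\em circuit} on $n$ qubits is a product of unitaries each of which acts on one or two qubits.
One-qubit operations are free of charge, and the word {\em gate} is reserved for two-qubit operations.
We treat the two usual models together and distinguish them by a number $\kappa$.
In the model $\kappa=9$ a gate is any element of $\SU(4)$.
In the model $\kappa=4$ every gate is the controlled-$Z$ gate $\CZ$, which equals CNOT up to one-qubit operations.
The {\em complexity} $\cC_\kappa(U)$ of a unitary $U$ is the least number of gates in a circuit that equals $U$ up to a phase.
Here gates may be placed on arbitrary pairs of qubits.

The {\em brickwork} is the arrangement whose $t$-th {\em layer} has one gate on each pair $\{a,a+1\}$
with $1\leq a\leq n-1$ and $a\equiv t \pmod 2$.
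We number the gates layer by layer, from left to right.
A {\em random brickwork circuit} with $R$ gates is obtained by keeping the first $R$ gates
and drawing all variable operations independently from the Haar measure.
Its complexity is at most $R$.
In the other direction, the theorem of Haferkamp, Faist, Kothakonda, Eisert and Yunger Halpern gives the following for the brickwork.

\begin{proposition}[\cite{HFKEY}]
\label{prop:known}
There is a constant $c>0$ such that, for $\kappa=9$ and $R\leq 4^n$, the unitary $U$ of a random brickwork circuit with $R$ gates
satisfies $\cC_9(U)\geq cR/n^2-n/3$ with probability one.
\end{proposition}

This result was motivated by the conjecture of Brown and Susskind~\cite{BS} that complexity grows linearly for an exponentially long time.
The reasoning behind their conjecture predicts more than linear growth.
Different circuits should so rarely give the same unitary that a random circuit is itself a shortest one.
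For exact complexity, the strongest form of this prediction is as follows; the wording is ours.

\begin{conjecture}
\label{conj}
For all $R\leq(1-o(1))4^n/\kappa$, the unitary $U$ of a random brickwork circuit with $R$ gates
satisfies $\cC_\kappa(U)=R$ with probability one.
\end{conjecture}

Proposition~\ref{prop:known} is proved by estimating the {\em accessible dimension} $d(R)$,
the dimension of the set of unitaries that the first $R$ gates can produce.
The parameter counts of Knill~\cite{Knill} for $\kappa=9$ and of Shende, Markov and Bullock~\cite{SMB} for $\kappa=4$ give
\begin{equation}
\label{eq:count}
d(R)\leq\min\{3n+\kappa R,\ 4^n-1\}.
\end{equation}
Haferkamp et al.\ evaluate the Jacobian at a Clifford circuit and find one new direction in each block of order $n^2$ gates.
Li~\cite{Li} gave shorter proofs, one of them based on the subadditivity of the dimension.
Together with the circuits of depth $O(4^n/n)$ on a line due to Yuan, Allcock and Zhang~\cite{YAZ},
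subadditivity shows that (\ref{eq:count}) is tight up to a constant factor.
Wierichs, Kottmann and Killoran~\cite{WKK} found numerically, for $\kappa=4$ and $n\leq5$,
that the brickwork reaches full dimension as soon as (\ref{eq:count}) allows, and they conjectured that it then produces every unitary.
A separate line of work, including \cite{BCHKP,CHHLMT}, uses unitary designs.
Its lower bounds tolerate an approximation error, but do not determine the number of gates.

We prove Conjecture~\ref{conj} in both models.
More precisely, we show for large $n$ that (\ref{eq:count}) is an equality
unless $3n+\kappa R$ lies between $4^n-O(n^4)$ and $4^n+O(n^3)$ (Theorem~\ref{theorem:main}).
For the $O(n^4)$ remaining values of $R$ we determine $d(R)$ only up to $O(n^3)$.
The value of $R$ in the conjecture of \cite{WKK} is one of these, so that conjecture is not settled here.
All our statements concern exact implementation.

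Our method comes from the proof of the Molecular Conjecture by Katoh and Tanigawa~\cite{KT}.
They showed that a hinged framework attains the rank predicted by counting even though its hinges are in special position.
In their hardest case they shorten a chain of bodies, and use the fact that the result is the same wherever the chain is shortened.
They then extend one realization of the shorter chain in several special ways, each of which keeps the old matrix as a submatrix.
They need not know which extension works:
if all of them failed, a nonzero vector would be orthogonal to a family of hinges that spans the whole space.

A circuit is also a chain whose hinges are in special position.
Its group of motions is $\SU(2^n)$, and (\ref{eq:count}) is the predicted rank.
We follow the same plan, with one special extension for each Clifford operator.
The difference is that the spanning argument of \cite{KT} has to gain a single dimension,
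while we must gain about $n^3$ dimensions at once and lose almost none.
For this we prove a quantitative spanning lemma.
It uses the rescaling of Barthe~\cite{Barthe} and Forster~\cite{Forster}
in the manner of the rank bounds for design matrices~\cite{BDWY,DSW}.
Results of a similar shape, with the expected dimension outside a short window, are known for secant varieties~\cite{BC}.
Their proofs exchange the terms of a sum, which is not possible for the factors of a circuit.

The rest of the paper has six sections.
Section~2 defines the hinges of a circuit, and Section~3 collects facts on Clifford operators.
In Section~4 we construct Clifford circuits of polynomial depth whose hinges are all distinct.
Section~5 studies two operations, shortening and extending a circuit, and contains the spanning lemma.
In Section~6 we state the main theorem and deduce Conjecture~\ref{conj}.
The main theorem is proved in Section~7.

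\section{Circuits and Their Hinges}

In this section we describe the Jacobian of a circuit, which takes the place of the rigidity matrix.
Throughout, $n\geq3$ and $M=4^n-1$.

\subsection{Pauli operators}
Let $\cP$ be the set of the $M$ tensor products of $n$ matrices from $\{I,X,Y,Z\}$ other than the identity.
The {\em support} of $P\in\cP$ is the set of qubits on which its factor is not $I$, and its {\em weight} is the size of the support.
The matrices $iP$ with $P\in\cP$ form a basis of the real Lie algebra $\fg=\mathfrak{su}(2^n)$.
Those of weight one span the Lie algebra $\fl$ of $\SU(2)^{\otimes n}$, which has dimension $3n$.
We write $\Ad(U)\xi=U\xi U^{-1}$.
Fixed operations such as $\CZ$ are tacitly multiplied by a phase that makes their determinant one.

\subsection{Realizations}
A {\em layout} is a sequence of $R$ pairs of qubits.
A {\em realization} $\omega$ of it consists of $L_0,\dots,L_R\in\SU(2)^{\otimes n}$ and gates $G_1,\dots,G_R$,
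where $G_j$ acts on the $j$-th pair.
We put
\[
U_j=L_jG_j\cdots L_1G_1L_0,\qquad U(\omega)=U_R .
\]
The realizations form a compact connected real-analytic manifold, which carries the product of the Haar measures.
A matrix that depends analytically on $\omega$ thus has its maximum rank on an open set of full measure.
In particular, finitely many such matrices have their maximum ranks at a common realization.

If $\omega$ and $\omega'$ are realizations, then $\omega\omega'$ denotes $\omega$ followed by $\omega'$,
with the two adjacent one-qubit operations merged. Thus $U(\omega\omega')=U(\omega')U(\omega)$.

\subsection{Hinge space}
We attach to the $j$-th gate a set $H_j\subseteq\cP$ of $\kappa$ operators whose support is the $j$-th pair.
For $\kappa=9$ it contains all nine of them.
For $\kappa=4$ it is $\{X\otimes Z,\,Y\otimes Z,\,Z\otimes X,\,Z\otimes Y\}$.
The {\em hinges} of the $j$-th gate are the operators $U_{j-1}^{-1}PU_{j-1}$ with $P\in H_j$.
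Let $N_j$ be the span of $\{iP\mid P\in H_j\}$. The {\em hinge space} of $\omega$ is
\[
\cT(\omega)=\fl+\sum_{j=1}^R\Ad(U_{j-1}^{-1})N_j .
\]

\begin{lemma}
\label{lemma:jacobian}
For any layout, the image of $U^{-1}dU$ at $\omega$ is $\cT(\omega)$.
Hence the map $U$ has rank at most $3n+\kappa R$ everywhere. Moreover,
\begin{equation}
\label{eq:concat}
\cT(\omega\omega')=\cT(\omega)+\Ad(U(\omega)^{-1})\cT(\omega').
\end{equation}
\end{lemma}
\begin{proof}
Varying $L_j$ contributes $\Ad(U_j^{-1})\fl$.
This is $\fl$ for $j=0$, and it is $\Ad(U_{j-1}^{-1})\Ad(G_j^{-1})\fl$ for $j\geq1$.
If $\kappa=4$, then $\fl+\Ad(G_j^{-1})\fl=\fl+N_j$ by direct calculation.
If $\kappa=9$, then $\Ad(G_j^{-1})\fl\subseteq\fl+N_j$, and varying $G_j$ contributes $\Ad(U_{j-1}^{-1})\mathfrak{su}(4)$,
where $\fl+\mathfrak{su}(4)=\fl+N_j$.
In both cases the contributions of $L_{j-1}$, $G_j$ and $L_j$ add up to $\Ad(U_{j-1}^{-1})(\fl+N_j)$.
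The first assertion follows by induction on $R$.
It implies that $\cT(\omega)$ contains $\Ad(U(\omega)^{-1})\fl$, and this gives (\ref{eq:concat}).
\end{proof}

The image of $U$ is semialgebraic, and its dimension is the maximum rank of $U$ (see \cite{BCR,HFKEY}).
So $d(R)$ is the maximum of $\dim\cT(\omega)$ over the realizations of the first $R$ gates of the brickwork, and
\begin{equation}
\label{eq:step}
d(0)=3n,\qquad 0\leq d(R+1)-d(R)\leq\kappa .
\end{equation}
A {\em period} is an odd layer together with the next even layer. It has $n-1$ gates.
We use the notation
\[
\rho=\kappa(n-1),\qquad f(m)=d(m(n-1)),\qquad \Delta(m)=f(m+1)-f(m).
\]
By (\ref{eq:step}), $\Delta(m)$ is an integer between $0$ and $\rho$.

\section{Clifford Operators}

A unitary is a {\em Clifford operator} if conjugation by it permutes $\cP$ up to signs.
We ignore these signs from now on.
Give $I,X,Z,Y$ the {\em labels} $(x,z)=(0,0),(1,0),(0,1),(1,1)$, respectively.
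Then $\cP$ becomes $\F_2^{2n}\setminus\{0\}$, and the Clifford operators act on it as the full symplectic group $\mathrm{Sp}(2n,\F_2)$.
In particular, every invertible linear map of one label comes from a one-qubit Clifford operator.
The gate $\CZ$ adds the $x$-bit of each of its qubits to the $z$-bit of the other.
Witt's extension theorem gives the following standard fact.

\begin{proposition}
\label{prop:orbits}
The Clifford operators act transitively on $\cP$.
They have two orbits on the ordered pairs of distinct elements of $\cP$, namely
the $M(M-3)/2$ commuting pairs and the $M(M+1)/2$ anticommuting pairs.
\end{proposition}

Both orbits have at least $M^2/3$ elements.
We also need that Clifford operators have shallow circuits on a line.

\begin{proposition}[\cite{MR}]
\label{prop:depth}
Up to a phase, every Clifford operator on $n$ qubits is a product of one-qubit operations and at most $14n$ rounds,
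each of which consists of CNOT gates on disjoint pairs of the form $\{a,a+1\}$.
\end{proposition}

For the rest of the paper put
\[
h=112n,\qquad Q=h\rho .
\]
Note that $h\geq\rho$ and $Q=O(n^2)$.

\begin{lemma}
\label{lemma:host}
In either model, every Clifford operator equals $U(\omega)$, up to a phase, for some realization $\omega$ of $h$ periods.
\end{lemma}
\begin{proof}
It suffices to treat $\kappa=4$.
Let $O$ and $E$ be the products of the $\CZ$ gates in an odd and in an even layer.
Up to phases, they are commuting involutions.
Take four periods and insert a single $L\in\SU(2)^{\otimes n}$.
If it comes after the fifth layer the product is $OLO$, and if it comes after the third layer the product is $ELE$.
Now $\CZ(e^{i\theta X}\otimes I)\CZ=e^{i\theta X\otimes Z}$ up to a phase.
This is the identity for $\theta=0$, and it is a CNOT up to one-qubit operations for $\theta=\pi/4$.
Hence eight periods can realize any one round, including the empty one, and Proposition~\ref{prop:depth} applies.
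\end{proof}

\section{Self-avoiding Circuits}

If all $L_j$ and $G_j$ are Clifford operators, then all hinges belong to $\cP$.
We call such a realization {\em self-avoiding} if its $\kappa R$ hinges are distinct.
This section is devoted to the following lemma.

\begin{lemma}
\label{lemma:seed}
If $n$ is sufficiently large and $D\leq n^3$, then in either model there is a self-avoiding realization of $D$ periods.
\end{lemma}

In both proofs we follow a Pauli operator through the circuit, conjugating it by each operation in turn.
Hinges from the same layer are always distinct, because the gates of a layer act on disjoint pairs.
Thus two hinges coincide only if some operator lies in $H_j$ just before the $j$-th gate
and in $H_{j'}$ just before a gate $j'$ of a later layer.
We call this a {\em collision}.
Let $T=2D\leq2n^3$ be the number of layers.

\subsection{Arbitrary two-qubit gates}
We use a dual-unitary gate in the sense of \cite{BKP}, for which the edge of an operator moves at the maximum speed.

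\begin{proof}[Proof of Lemma~\ref{lemma:seed} for $\kappa=9$]
Let every gate be $\CZ$ followed by the swap of the two qubits.
Before each layer, apply independent uniformly random one-qubit Clifford operators to all qubits.
On a pair whose right label is zero, the gate acts by
\begin{equation}
\label{eq:swap}
\bigl((x,z),(0,0)\bigr)\longmapsto\bigl((0,x),(x,z)\bigr).
\end{equation}

Consider a collision.
After its first gate the operator has weight one or two.
If the weight is one, it remains one until some gate raises it to two.
So every collision yields a {\em return}: an operator whose support is the pair of a gate of some layer $t$ just after that layer,
and is the pair of a gate of some layer $t'>t$ just before that layer.

Fix $t$, a gate $\{a,a+1\}$ of layer $t$, and an operator with support $\{a,a+1\}$ just after layer $t$.
Put $\ell=\lfloor n/2\rfloor-1$.
At least $\ell$ qubits lie on one side of this pair, and by symmetry we suppose that this is the right side.
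By (\ref{eq:swap}), for $0\leq k\leq\ell$ the rightmost qubit in the support after layer $t+k$ is $a+k+1$.
This qubit is not the right member of a gate of layer $t+k+1$.
Hence there is no return with $t'\leq t+\ell+1$.

Now fix all random operators except, for $1\leq k\leq\ell$, the one applied to qubit $a+k$ before layer $t+k$.
Let $b_k$ be the $x$-bit of this qubit as it enters its gate.
Its label is uniform among the three nonzero labels, whatever has happened earlier.
So the $b_k$ are independent, and each is $1$ with probability $2/3$.
Let $\Sigma_k$ be the list of labels of the qubits $1,\dots,a+k$ after layer $t+k$.
No gate of that layer joins qubit $a+k-1$ to qubit $a+k$.
Therefore $\Sigma_k$ consists of the image of $\Sigma_{k-1}$ under a fixed bijection, followed by the label $(0,b_k)$.
It follows that the operator after layer $t+\ell$ determines $b_1,\dots,b_\ell$.
The later operations are fixed bijections, so at any given later time the operator takes any given value with probability at most $(2/3)^\ell$.

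There are at most $9nT$ choices for each end of a return.
A return thus exists with probability at most $(9nT)^2(2/3)^\ell$, which is less than one for large $n$.
\end{proof}

\subsection{Controlled-$Z$ gates}
Here some of the choices must be made deterministically, to prevent short returns near the ends of the line.

\begin{proof}[Proof of Lemma~\ref{lemma:seed} for $\kappa=4$]
After each gate, apply to each of its two qubits a Clifford operator that acts by $(x,z)\mapsto(z+\varepsilon x,x)$, with a bit $\varepsilon$ specified below.
We regard these operations as part of the layer.
A qubit whose partner in the gate has $x$-bit $x'$ then changes by
\begin{equation}
\label{eq:rule}
(x,z)\longmapsto(z+x'+\varepsilon x,\ x).
\end{equation}
A qubit with no gate in a layer is left unchanged.

Call the pair $\{a,a+1\}$ {\em eastern} if $a\geq n/2$, and {\em western} otherwise.
Let $e_a$ be $n-1-a$ modulo $2$.
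At a gate on an eastern pair, qubit $a$ uses $\varepsilon=e_a$ and qubit $a+1$ uses a random bit.
On a western pair we use the mirror image of this rule: qubit $a+1$ uses $a-1$ modulo $2$, and qubit $a$ uses a random bit.
All random bits are uniform and independent.

An element of $H_j$ has weight two just before the $j$-th gate and weight one just after it.
So every collision yields a {\em return}, which now means an operator that has weight one before some layer $t$,
weight two after layer $t$, and weight one after some later layer.
Fix $t$ and an operator with the first two of these properties.
Its only nonzero label has $x=1$ and belongs to a qubit in a gate of layer $t$.

We say that the operator {\em launches a right front} at a gate $\{a,a+1\}$
if, just before this gate, qubit $a$ has $x=1$ and all qubits to its right have label zero.
By (\ref{eq:rule}), qubit $a$ then receives $z=1$ and qubit $a+1$ receives $(1,0)$.
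The same situation therefore recurs at $\{a+1,a+2\}$ in the next layer, and so on until the front ends at $\{n-1,n\}$.
After each of these layers the weight is at least two.
The front is {\em long} if it passes through every eastern pair.
Left fronts are defined symmetrically, and are long if they pass through every western pair.

\begin{claim}
\label{claim:front}
The operator launches a long front at a gate that does not depend on the random bits.
Its weight is at least two after every layer from layer $t$ to the last layer of this front.
\end{claim}
\begin{proof}
By symmetry, suppose that the operator starts on the left qubit of the gate $\{a,a+1\}$.
It launches a right front there, and this front is long if the pair is western.

Suppose that the pair is eastern.
After layer $t$, qubit $a+1$ has label $(1,0)$ and qubit $a$ has label $(u,1)$, where $u$ does not depend on the random bits.
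If $u=1$, a long left front is launched at $\{a-1,a\}$ in layer $t+1$.

Let $u=0$.
After layer $t+1$, qubit $a$ has label $(1,0)$ and all labels to its left are still zero.
Qubit $a+1$ has label $(e_{a+1},1)$ if $a+1<n$, and it keeps the label $(1,0)$ if $a+1=n$.
In both cases its label is nonzero and has $x$-bit $e_a+1$, since $e_{n-1}=0$.
So layer $t+2$ gives qubit $a$ the $x$-bit $(e_a+1)+e_a=1$.
The weight is still at least two after this layer.
Indeed, qubit $a+1$ has $z=1$ if $a+1=n$, and otherwise qubit $a+2$ has a nonzero label because the right front has reached it.
A long left front is now launched at $\{a-1,a\}$ in layer $t+3$.
\end{proof}

\begin{claim}
\label{claim:entropy}
After any given layer that follows the end of this front, the operator takes any given value with probability at most $2^{2-n/4}$.
\end{claim}
\begin{proof}
By symmetry, suppose that the front moves to the right.
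Consider the indices $c\leq n-2$ for which $\{c-1,c\}$ is eastern.
Each half of the line has at least $n/2-1$ pairs, so there are at least $n/2-3$ such indices, and at least $n/4-2$ of them have $e_c=1$.
Let $\tau_c$ be the layer in which the front passes $\{c+1,c+2\}$.
This layer also has a gate on $\{c-1,c\}$; let $\eta_c$ be its random bit.
Fix all random bits other than the $\eta_c$.

Whatever the bits are, qubit $c$ has label $(1,0)$ after layer $\tau_c-2$ and label $(e_c,1)$ after layer $\tau_c-1$.
Hence layer $\tau_c$ transforms the labels of the qubits $1,\dots,c-1$ by a fixed bijection.
It gives qubit $c$ the $x$-bit $1+x'+\eta_ce_c$, where $x'$ is the $x$-bit of qubit $c-1$ before the layer.
Thus the labels of $1,\dots,c$ after layer $\tau_c$ determine the labels of $1,\dots,c-1$ after layer $\tau_c-1$,
and they also determine $\eta_c$ if $e_c=1$.
Apply this for $c=n-2,n-3,\dots$ in turn, noting that $\tau_c-1=\tau_{c-1}$.
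We find that the operator at the end of the front determines every $\eta_c$ with $e_c=1$.
The later layers are fixed bijections, and the claim follows.
\end{proof}

There are at most $3nT$ choices for each end of a return.
By the two claims, a return exists with probability at most $(3nT)^2\,2^{2-n/4}$, which is less than one for large $n$.
\end{proof}

\section{Operations on Brickwork Circuits}

We now compare circuits of different lengths.
Shortening a circuit shows that $\Delta$ is nonincreasing (Lemma~\ref{lemma:concave}).
Extending a circuit shows that the average of $\Delta$ over the next $O(n^2)$ periods is close to $\rho$ (Lemma~\ref{lemma:extension}).

\subsection{Removing a period}
Removing the first period of a brickwork and removing the last one leave the same layout.
This has the following consequence, which refines the subadditivity used in \cite{Li}.

\begin{lemma}
\label{lemma:concave}
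For every $m\geq0$ we have $\Delta(m+1)\leq\Delta(m)$.
\end{lemma}
\begin{proof}
Let $\omega_1,\omega_2,\omega_3$ be realizations of $1$, $m$ and $1$ periods.
Choose them so that the hinge spaces of $\omega_2$, $\omega_1\omega_2$, $\omega_2\omega_3$ and $\omega_1\omega_2\omega_3$ all have maximum dimension.
Put
\[
S_1=\cT(\omega_1),\quad S_2=\Ad(U(\omega_1)^{-1})\cT(\omega_2),\quad S_3=\Ad(U(\omega_1\omega_2)^{-1})\cT(\omega_3).
\]
By (\ref{eq:concat}), $\Delta(m)$ is the dimension of the image of $S_3$ in $\fg/S_2$,
and $\Delta(m+1)$ is the dimension of its image in $\fg/(S_1+S_2)$.
\end{proof}

\subsection{A spanning lemma}
Throughout this subsection $S\subseteq\fg$ is a subspace of codimension $s\geq1$, and $\beta=s/M$.
It will be the hinge space of a circuit already constructed, and we assume nothing else about it.
Our aim is to place a given set of hinges so that they are almost independent modulo $S$.
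We first use the fact that $\cP$ spans $\fg$.

\begin{lemma}
\label{lemma:dense}
There is a realization of $h$ periods whose unitary $V$ has the following property.
The vectors $v_P=\Ad(V^{-1})(iP)+S$ of $\fg/S$ satisfy
\begin{equation}
\label{eq:dense}
\rank\{v_P\mid P\in F\}\geq\beta|F|\qquad\text{for every }F\subseteq\cP.
\end{equation}
\end{lemma}
\begin{proof}
Choose a set $J\subseteq\cP$ of $s$ operators such that $iJ$ is a basis modulo $S$.
Fix $F$.
For a uniformly random Clifford operator $V$, the set $V^{-1}FV$ contains on average $\beta|F|$ elements of $J$, by Proposition~\ref{prop:orbits}.
So the inequality for this $F$ holds for some Clifford operator, and hence for some realization of $h$ periods by Lemma~\ref{lemma:host}.
It remains to take a realization at which the ranks for all $F$ are maximum.
\end{proof}

Fix such a $V$.
The next lemma is an approximate form of the theorems of Barthe~\cite{Barthe} and Forster~\cite{Forster}. We include the short proof.

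\begin{lemma}
\label{lemma:scaling}
For every $\delta>0$ there is an orthogonal projection matrix $\Pi\in\mathbb{R}^{\cP\times\cP}$ of rank $s$ such that
\begin{description}
\item[(i)] $|\Pi_{PP}-\beta|\leq\delta$ for every $P\in\cP$, and
\item[(ii)] for every $F\subseteq\cP$, the principal submatrix $\Pi[F]$ has the same rank as $\{v_P\mid P\in F\}$.
\end{description}
\end{lemma}
\begin{proof}
Identify $\fg/S$ with $\mathbb{R}^s$.
For $t\in\mathbb{R}^{\cP}$, let $B$ be the $s\times M$ matrix with columns $e^{t_P/2}v_P$, and put
\[
\Pi=B^\top(BB^\top)^{-1}B,\qquad \varphi(t)=\log\det(BB^\top)-\beta\sum_Pt_P .
\]
Then $\Pi$ is an orthogonal projection of rank $s$.
It is the Gram matrix of the columns of $(BB^\top)^{-1/2}B$, so (ii) holds.
Since $\partial\varphi/\partial t_P=\Pi_{PP}-\beta$, we need a point at which the gradient of $\varphi$ is small.

We show that $\varphi$ is bounded below.
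By the Cauchy--Binet formula,
\[
\det(BB^\top)=\sum_Jc_J\exp\Bigl(\sum_{P\in J}t_P\Bigr),
\]
where $J$ runs over the index sets of bases among the $v_P$, and the constants $c_J$ are positive.
Given $t$, number $\cP$ so that $t_1\geq\dots\geq t_M$, and choose a basis $J$ greedily in this order.
Let $k_j$ be the number of its elements among the first $j$.
Then $k_j\geq\beta j$ by (\ref{eq:dense}), and $k_M=\beta M$. Summation by parts gives
\[
\sum_{j\in J}t_j-\beta\sum_{j=1}^Mt_j=\sum_{j=1}^{M-1}(k_j-\beta j)(t_j-t_{j+1})\geq0 .
\]
Hence $\varphi\geq\min_J\log c_J$.

For $\lambda>0$, the function $\varphi(t)+\lambda\|t\|^2$ therefore attains a minimum.
At a minimizer we have $\lambda\|t\|^2\leq\varphi(0)-\inf\varphi$ and $\nabla\varphi=-2\lambda t$.
So $\|\nabla\varphi\|^2\leq4\lambda(\varphi(0)-\inf\varphi)$ there, and a small $\lambda$ gives (i).
\end{proof}

\begin{lemma}
\label{lemma:spanning}
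Let $A\subseteq\cP$ have $r\geq1$ elements. Then there is a Clifford operator $W$ such that
\[
\rank\{v_P\mid P\in W^{-1}AW\}\geq\frac{r}{1+3r/s}.
\]
\end{lemma}
\begin{proof}
Let $0<\delta<\beta$ and take $\Pi$ from Lemma~\ref{lemma:scaling}.
The squares of the entries of $\Pi$ add up to $s$.
Let $W$ be a uniformly random Clifford operator.
By Proposition~\ref{prop:orbits}, it sends each ordered pair of distinct elements of $A$
to a uniform element of an orbit of size at least $M^2/3$.
The expected square of the corresponding entry of $\Pi$ is thus at most $3s/M^2=3\beta^2/s$.
So for some $W$ the squares of the off-diagonal entries of $K=\Pi[W^{-1}AW]$ add up to at most $3r^2\beta^2/s$.
The Cauchy--Schwarz inequality for the nonzero eigenvalues of $K$ gives
\[
\rank K\geq\frac{(\tr K)^2}{\tr K^2}\geq\frac{r^2(\beta-\delta)^2}{r(\beta+\delta)^2+3r^2\beta^2/s}.
\]
By (ii), this bounds from below the maximum over $W$ of the rank in the statement.
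That maximum does not depend on $\delta$, so we may let $\delta$ tend to zero.
\end{proof}

\subsection{Extending a realization}
From now on $n$ is so large that Lemma~\ref{lemma:seed} holds and $5Q\leq n^3$.

\begin{lemma}
\label{lemma:extension}
Let $\omega$ be a realization of a whole number of periods, and let $S_0\subseteq\fg$ be a subspace of codimension $s\geq1$.
Let $D$ be an integer with $1\leq D\leq5Q$.
Then there is a realization $\omega'$ of $2h+D$ periods such that the gain
$g=\dim(S_0+\cT(\omega\omega'))-\dim S_0$ is positive and satisfies
\begin{equation}
\label{eq:gain}
\frac{g}{2h+D}\geq\rho-\frac{2Q}{D}-\frac{3\rho^2D}{s}.
\end{equation}
\end{lemma}
\begin{proof}
Put $S=\Ad(U(\omega))S_0$.
Let $\omega_1$ be the realization given by Lemma~\ref{lemma:dense}, with unitary $V$.
Let $\omega_3$ be a self-avoiding realization of $D$ periods, and let $A$ be the set of its $r=\rho D$ hinges.
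Take $W$ from Lemma~\ref{lemma:spanning}, and let $\omega_2$ realize $W$ in $h$ periods.
Put $\omega'=\omega_1\omega_2\omega_3$.

By (\ref{eq:concat}), the space $\Ad(U(\omega))\cT(\omega\omega')$ contains $\Ad(V^{-1})(iP)$ for every $P\in W^{-1}AW$. Hence
\[
g\geq\frac{r}{1+3r/s}\geq r-\frac{3r^2}{s},
\]
and the first inequality shows that $g>0$.
Finally, $r/(2h+D)\geq\rho-2h\rho/D$ and $r^2/(2h+D)\leq\rho^2D$, which gives (\ref{eq:gain}).
\end{proof}

\section{Circuits without Shortcuts}

We also consider the state $U(\omega)|0^n\rangle$, regarded as a point of complex projective space.
Let $d^0(R)$ be the real dimension of the set of states obtained from the first $R$ gates of the brickwork.
The complexity $\cC_\kappa(\psi)$ of a state is the least value of $\cC_\kappa(U)$ with $U|0^n\rangle=\psi$.

\subsection{Dimension and complexity}
The following link between dimension and complexity is the one used in \cite{HFKEY,Li}.

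\begin{lemma}
\label{lemma:complexity}
With probability one, the unitary $U$ of a random brickwork circuit with $R$ gates satisfies
\[
3n+\kappa\,\cC_\kappa(U)\geq d(R)\qquad\text{and}\qquad 3n+\kappa\,\cC_\kappa(U|0^n\rangle)\geq d^0(R).
\]
\end{lemma}
\begin{proof}
Let $\mathcal{Z}$ be the set of $U\in\SU(2^n)$ with $3n+\kappa\,\cC_\kappa(U)<d(R)$.
It is the union of the images of finitely many layouts, multiplied by the finitely many scalar matrices of $\SU(2^n)$.
By Lemma~\ref{lemma:jacobian}, it is a semialgebraic set of dimension less than $d(R)$.
For the brickwork, the map $\omega\mapsto U(\omega)$ has rank $d(R)$ on an open set of full measure.
Locally on this set it is a submersion onto a manifold of dimension $d(R)$, in which $\mathcal{Z}$ has measure zero.
So the preimage of $\mathcal{Z}$ has measure zero.
The proof for states is the same, since passing from $U$ to $U|0^n\rangle$ does not increase the rank.
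\end{proof}

\subsection{Proof of Conjecture~\ref{conj}}
We can now state the main theorem.

\begin{theorem}
\label{theorem:main}
There are absolute constants $C\geq1$ and $n_0$ such that the following hold for $\kappa\in\{4,9\}$, $n\geq n_0$ and $R\geq0$.
\begin{description}
\item[(i)] If $3n+\kappa R\leq4^n-Cn^4$, then $d(R)=3n+\kappa R$.
\item[(ii)] $d(R)\geq\min\{3n+\kappa R-Cn^3,\ 4^n-1\}$.
\item[(iii)] $d^0(R)\geq\min\{(1-1/n)\kappa R,\ 2^{n+1}\}-Cn^4$.
\end{description}
\end{theorem}

We give its consequences first and prove it in the next section.
Part (i) of the following corollary is Conjecture~\ref{conj}.

\begin{corollary}
\label{cor:complexity}
Let $n\geq n_0$, and let $U$ be the unitary of a random brickwork circuit with $R$ gates.
The following hold with probability one.
\begin{description}
\item[(i)] If $3n+\kappa R\leq4^n-Cn^4$, then $\cC_\kappa(U)=R$.
\item[(ii)] $\cC_\kappa(U)\geq\min\{R,\ 4^n/\kappa\}-Cn^3$.
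\item[(iii)] $\cC_\kappa(U|0^n\rangle)\geq\min\{(1-1/n)R,\ 2^{n+1}/\kappa\}-Cn^4$.
\end{description}
\end{corollary}
\begin{proof}
Combine Theorem~\ref{theorem:main} with Lemma~\ref{lemma:complexity} and the trivial bound $\cC_\kappa(U)\leq R$.
\end{proof}

Part (ii) of the theorem shows that the rank condition tested in \cite{WKK} holds for all large $n$ after $O(n^2)$ further layers.

\begin{corollary}
If $n\geq n_0$ and $R\geq4^n/\kappa+Cn^3$, then the Jacobian of the brickwork with $R$ gates has rank $4^n-1$ almost everywhere.
In particular, its unitaries include a nonempty open subset of $\SU(2^n)$.
\end{corollary}

\paragraph{Remark.}
For $\kappa=9$, Corollary~\ref{cor:complexity}(i) remains true if the competing circuit may use any number of ancillas that start and end in the state $|0\rangle$.
To see this, let that circuit have $R'$ gates, and discard the ancillas met by no gate, so that finitely many layouts remain.
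Absorb the one-qubit operations on ancillas into gates, and regard the circuit as an isometry up to a phase.
Now count dimensions gate by gate, as in Lemma~\ref{lemma:jacobian}.
A gate with one fresh ancilla ranges over the isometries $\mathbb{C}^2\to\mathbb{C}^4$.
These have $11$ dimensions up to a phase, of which $3$ come from one-qubit operations on the input and have already been counted.
A gate with two fresh ancillas contributes at most $6$ dimensions.
So the bound $3n+9R'$ persists, and the proof of Lemma~\ref{lemma:complexity} applies.

\section{Proof of Theorem~\ref{theorem:main}}

Let $s(m)=M-f(m)$ be the number of dimensions that are missing after $m$ periods, and suppose that $s(m)\geq1$.
Apply Lemma~\ref{lemma:extension} to a realization $\omega$ of $m$ periods with $\dim\cT(\omega)=f(m)$, taking $S_0=\cT(\omega)$.
By Lemma~\ref{lemma:concave}, the gain satisfies
\[
g\leq f(m+2h+D)-f(m)\leq(2h+D)\Delta(m).
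\]
Therefore, whenever $s(m)\geq1$ and $1\leq D\leq5Q$,
\begin{equation}
\label{eq:key}
\Delta(m)\geq1\qquad\text{and}\qquad\rho-\Delta(m)\leq\frac{2Q}{D}+\frac{3\rho^2D}{s(m)}.
\end{equation}
Put $s_0=24Q\rho^2=O(n^4)$. The rest of the proof has three parts:
\begin{itemize}
\item Subsection~\ref{subsec:large} treats the periods with $s(m)>s_0$ and proves (i).
\item Subsection~\ref{subsec:small} treats the periods with $1\leq s(m)\leq s_0$ and proves (ii).
\item Subsection~\ref{subsec:states} proves (iii).
\end{itemize}

\subsection{The case where many dimensions are missing}
\label{subsec:large}

\begin{lemma}
\label{lemma:large}
If $s(m)>s_0$, then $\Delta(m)=\rho$.
\end{lemma}
\begin{proof}
With $D=4Q$, inequality (\ref{eq:key}) gives
\[
\rho-\Delta(m)\leq\frac12+\frac{12Q\rho^2}{s(m)}<1 .
\]
The left side is a nonnegative integer, so it is zero.
\end{proof}

Suppose that $3n+\kappa R<M-s_0$, and let $m_1=\lceil R/(n-1)\rceil$.
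For $m<m_1$ we have $f(m)\leq3n+\rho m\leq3n+\kappa R$, and hence $s(m)>s_0$.
Lemma~\ref{lemma:large} gives $f(m_1)=3n+\rho m_1$.
By (\ref{eq:step}), each of the first $m_1(n-1)$ gates must then raise $d$ by exactly $\kappa$.
So $d(R)=3n+\kappa R$, which proves (i).

\subsection{The case where few dimensions are missing}
\label{subsec:small}

\begin{lemma}
\label{lemma:small}
The sum of $\rho-\Delta(m)$ over all $m$ with $1\leq s(m)\leq s_0$ is at most $413Q\rho$.
\end{lemma}
\begin{proof}
By (\ref{eq:key}), $s(m)$ decreases strictly until it is zero.
So at most $256Q$ values of $m$ have $1\leq s(m)\leq256Q$, and they contribute at most $256Q\rho$.

Let $256Q<s(m)\leq s_0$, and put $y=\sqrt{Qs(m)}/\rho$ and $D=\lceil y\rceil$.
Since $Q\geq\rho^2$, we have $1\leq y\leq\sqrt{24}\,Q$. Hence $D\leq2y$ and $D\leq5Q$.
Then (\ref{eq:key}) gives
\[
\rho-\Delta(m)\leq8\rho\sqrt{Q/s(m)}<\rho/2 .
\]
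The values $s(m)$ in this range are therefore more than $\rho/2$ apart.
The $j$-th smallest is at least $j\rho/2$, and there are at most $2s_0/\rho=48Q\rho$ of them.
They contribute at most
\[
\sum_{j=1}^{48Q\rho}8\sqrt{\frac{2Q\rho}{j}}\leq16\sqrt{96}\,Q\rho<157Q\rho .\qedhere
\]
\end{proof}

By Lemmas~\ref{lemma:large} and~\ref{lemma:small}, every $m$ satisfies either $f(m)=M$ or $f(m)\geq3n+\rho m-413Q\rho$.
Take $m=\lfloor R/(n-1)\rfloor$. Then $d(R)\geq f(m)$ and $\rho m\geq\kappa R-\rho$.
Since $Q\rho=O(n^3)$, this proves (ii).

\subsection{The case of states}
\label{subsec:states}

Let $\fk\subseteq\fg$ be the Lie algebra of the stabilizer of the line through $|0^n\rangle$.
It has codimension $2^{n+1}-2$.
By Lemma~\ref{lemma:jacobian}, the rank of the map $\omega\mapsto U(\omega)|0^n\rangle$ is $\dim(\fk+\cT(\omega))-\dim\fk$.

Start from the circuit with no gates, and apply Lemma~\ref{lemma:extension} repeatedly, with $S_0=\fk+\cT(\omega)$ and $D=4Q$.
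Each application adds $k=2h+4Q$ periods and does not decrease the rank.
As long as the codimension of $S_0$ exceeds $s_0$, the gain is more than $(\rho-1)k$ by (\ref{eq:gain}).
After $j=\lfloor R/(k(n-1))\rfloor$ applications we obtain
\[
d^0(R)\geq\min\{(\rho-1)kj,\ 2^{n+1}-2-s_0\}.
\]
Here $(\rho-1)kj\geq(1-1/\rho)\kappa R-\rho k$, with $\rho\geq n$ and $\rho k=O(n^3)$.
This proves (iii) and finishes the proof of Theorem~\ref{theorem:main}.\qed

\end{document}
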